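\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Well-posedness and continuous dependence for hyperbolic systems of conservation laws with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strictly hyperbolic $n\times n$ systems in one space dimension driven by multiplicative L\'evy noise, Brownian motion included, and determine when the $BV$ theory of shock waves survives the noise. If the noise preserves the Hugoniot locus, we prove local existence, pathwise uniqueness, and an explicit $L^1$ continuous dependence estimate on the data, the flux and the noise coefficient, for solutions of small total variation. This covers the full Euler system under a random body force. Conversely, if the driving process has a Gaussian part or jumps of index larger than one, then the discontinuities of such a solution must satisfy a second jump condition, and a single shock that violates it has no solution of small variation on any time interval. For genuinely nonlinear systems, preservation of the Hugoniot locus is thus necessary and sufficient.
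\end{abstract}

\section{Introduction}

Shock waves are well understood for scalar equations, with or without noise, and for deterministic systems in one space dimension. In both cases the theory rests on a bound for the total variation and a stability estimate in $L^1$. The equations of continuum physics under random forcing belong to neither case, and we ask whether they have such a theory.

Fix a filtered probability space satisfying the usual hypotheses and an $\R^m$-valued L\'evy process
\[
L_t=b_0t+\Gamma W_t+\int_0^t\!\!\int_{|z|\le1}z\,\tilde N(dz,dt').
\]
Here $W$ is a Brownian motion and $\tilde N$ is a compensated Poisson random measure with intensity $\nu$. Our results are local in time, so nothing is lost by omitting large jumps. We consider the Cauchy problem for $u(t,x)\in\R^n$,
\begin{equation}\label{eq}
du+\partial_xf(u)\,dt=g(x,u)\,dt+\sum_{l=1}^m\sigma_l(x,u)\diamond dL^l,\qquad u(0,x)=u_0(x),\qquad x\in\R .
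\end{equation}
The symbol $\diamond$ denotes the Marcus integral. Write $e^X$ for the time-one map of a vector field $X$, and put $\eta(x,u;z)=e^{\sigma(x,\cdot)z}u-u$. The noise term, integrated over $[0,t]$, is then
\[
\cN_t[u]=\int_0^tb(x,u)\,dt'+\int_0^t\sigma(x,u)\Gamma\,dW+\int_0^t\!\!\int\eta(x,u(t'-);z)\,\tilde N(dz,dt'),
\]
where $b=\sigma b_0+\frac12\sum(\Gamma\Gamma^T)_{kl}D\sigma_k\,\sigma_l+\int(\eta-\sigma z)\,\nu(dz)$ and $D$ is the derivative in the state variable. For Brownian noise this is the Stratonovich integral, and passing to It\^o's integral only changes $g$.

When $g=\sigma=0$, solutions of small variation were constructed by Glimm \cite{Gl}. Their $L^1$ stability is due to Bressan, Crasta and Piccoli and to Bressan, Liu and Yang \cite{BLY}; see the monograph \cite{Br}. Bianchini and Colombo \cite{BC} estimated the dependence on the flux, and Bressan and De Lellis \cite{BDL} proved uniqueness without auxiliary regularity assumptions. Sources that are integrable in time are treated in \cite{DH,AG}.

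\subsection{Scalar balance laws driven by noise}

For $n=1$, well-posedness was established in \cite{FN,DV,BVW} for Brownian noise and in \cite{BKaM} for jump noise. Chen, Ding and Karlsen \cite{CDK} proved a $BV$ bound and a continuous dependence estimate in the Brownian case. Biswas, Koley and Majee \cite{BKM} did so for L\'evy noise. Their estimate, in which the flux enters with a factor $t$ and the noise coefficient with a factor $\sqrt t$, is the starting point of this paper. All these works use Kru\v zkov's entropies or their kinetic form, which have no counterpart for general systems.

\subsection{Systems driven by noise}

Smooth solutions of stochastic systems are studied in \cite{Kim,KTW}. Beyond shock formation, Berthelin and Vovelle \cite{BV} and Chen, Huang and Wang \cite{CHW} constructed martingale solutions of the isentropic Euler equations by compensated compactness. That method gives no uniqueness, and it does not reach the full Euler system. We know of no uniqueness or continuous dependence theorem for discontinuous solutions of a general system under noise of infinite variation.

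The difficulty is easy to see. An increment $\Delta$ of the noise moves the two states of a shock. The new discontinuity splits into $n$ waves, of which $n-1$ typically have size comparable to $|\Delta|$, and the sum of the $|\Delta|$ diverges.

We work near the constant state $0$. Let $\lambda_1(a)<\dots<\lambda_n(a)$ be the eigenvalues of $Df(a)$, and let $\lambda_k(a,b)$ be those of $A(a,b)=\int_0^1Df(a+\xi(b-a))\,d\xi$. Put $\|u\|_*=\|u\|_\infty+\TV(u)$.

\begin{defi}[admissible jump]
The $k$-th Hugoniot locus is
\[
\cH_k=\{(a,b):\ f(b)-f(a)=\lambda_k(a,b)(b-a)\}.
\]
A pair of a left state $a$ and a right state $b$ is an admissible jump if, for some $k$, it lies in $\cH_k$ and satisfies Lax's condition $\lambda_k(b)\le\lambda_k(a)$.
\end{defi}

\begin{defi}[$BV$ entropy solution]\label{def:sol}
Let $\delta_0>0$ be the small constant fixed in Section \ref{sec:pre}. A $BV$ entropy solution of \eqref{eq} is a pair $(u,\tau)$, where $\tau>0$ is a stopping time and $u$ is an adapted c\`adl\`ag process in $L^1_{\rm loc}(\R)$, such that almost surely:
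\begin{enumerate}
\item[(1)] $\|u(t)\|_*\le\delta_0$ for $t<\tau$;
\item[(2)] $u(t)=u_0+\int_0^t\big(g(x,u)-\partial_xf(u)\big)dt'+\cN_t[u]$ in distributions, for $t<\tau$;
\item[(3)] for a.e.\ $t<\tau$, every jump of $u(t,\cdot)$ is admissible.
\end{enumerate}
\end{defi}

\subsection{Scope and outline of this paper}

The answer is governed by one condition on a vector field $X$ and a pair $(a,b)\in\cH_k$ with speed $\lambda=\lambda_k(a,b)$:
\begin{equation}\label{C}
\big(Df(b)-\lambda\big)X(b)-\big(Df(a)-\lambda\big)X(a)\in\R\,(b-a).
\end{equation}
If the noise coefficients satisfy \eqref{C} at all small jumps, then \eqref{eq} is locally well posed and obeys an estimate of the same form as that of \cite{BKM}. If \eqref{C} fails at one shock and the noise is rough, then the Riemann problem for that shock has no $BV$ entropy solution. The condition is empty for $n=1$, so the scalar theory does not see it. The obstruction is reminiscent of Rauch's theorem \cite{Ra} on the failure of $BV$ estimates in several space dimensions.

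For the positive result we remove the noise by its flow, as Doss \cite{Do} and Sussmann \cite{Su} did for ordinary differential equations. Under \eqref{C} this changes the speeds of the waves, in a way that is rough in time, but it does not change the wave curves. The functionals of Glimm and of Bressan, Liu and Yang are built from the wave curves alone, and we show that they control all the transformed systems at once. Sources are handled by splitting, as in \cite{AG}. The uniqueness proof adapts \cite{BDL} and \cite{BC}.

For the negative result we show that a shock violating \eqref{C} writes a copy of the driving path into an outgoing wave, and that this copy survives the nonlinear evolution. This step uses the approximate characteristics of Glimm and Lax \cite{GL}.

Section \ref{sec:pre} states the assumptions and results. Section \ref{sec:apr} contains the a priori estimates, and Section \ref{sec:main} proves the Main Theorem. The converse is proved in Section \ref{sec:loss}. Section \ref{sec:cor} gives the Main Corollary and the application to gas dynamics.

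\section{Preliminaries}\label{sec:pre}

The letters $C$ and $c$ stand for positive constants that may vary between occurrences. We use the following assumptions.

\begin{enumerate}
\item[(A.1)] The flux $f$ is smooth and strictly hyperbolic on a ball $B$ centred at $0$. Each field is genuinely nonlinear or linearly degenerate.
\item[(A.2)] The functions $g$ and $\sigma_l$ are smooth and vanish for large $|u|$. Their $x$-derivatives vanish for $|x|\ge R$.
\item[(A.3)] Each field $X=\sigma_l(x,\cdot)$ satisfies \eqref{C} at every pair of $\cH_k\cap B^2$, for every $k$.
\item[(A.4)] We have $m=1$, and $g,\sigma$ do not depend on $x$. Either $\Gamma\ne0$, or $\int|z|^p\,\nu(dz)=\infty$ for some $p>1$.
\end{enumerate}
Assumptions (A.1) and (A.2) are always in force. Assumption (A.3) is used for well-posedness, and (A.4) for the converse.

We take $B$ so small that the theory of the Riemann problem \cite[Chapter 5]{Br} applies, and that the speeds of different families lie in disjoint compact subintervals of $(-\bar\lambda,\bar\lambda)$. Let $r_k,l_k$ be dual bases of right and left eigenvectors, with $\nabla\lambda_k\cdot r_k>0$ in the genuinely nonlinear case. The Hugoniot and rarefaction curves through $a$ are $S_k(s)a$ and $R_k(s)a$. They have tangent $r_k(a)$ and second order contact at $s=0$, and they coincide for a linearly degenerate field. The strengths of the waves in Lax's solution of a Riemann problem are $C^2$ functions of the two states.

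The set $\cH_k$ is a smooth manifold, symmetric under $(a,b)\mapsto(b,a)$. Off the diagonal it is the projection of the regular level set $f(b)-f(a)-\lambda(b-a)=0$. Differentiating this equation shows that
\begin{equation}\label{tan}
\eqref{C}\text{ holds at }(a,b)\iff(X(a),X(b))\text{ is tangent to }\cH_k .
\end{equation}

We fix three small constants $\delta_1\gg\delta_0\gg\delta$, in this order. The first two depend only on $f$ and $B$. The last depends also on $g$ and $\sigma$.

Let $\phi_t(x,a)$ solve the ordinary stochastic equation $\phi_t=a+\cN_t[\phi]$, with $x$ as a parameter. It has a version that is smooth in $(x,a)$ and c\`adl\`ag in $t$ with values in every $C^N$ \cite{Ku}. Hence
\[
\tau_*=\delta\wedge\inf\{t:\ |L_t|+\|\phi_t-\id\|_{C^3}\ge\delta\}
\]
is a positive stopping time. For a bounded interval $J=(x_1,x_2)$ we write $J_t=(x_1+\bar\lambda t,\,x_2-\bar\lambda t)$.

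\begin{mainthm}[well-posedness and continuous dependence]
Assume {\rm(A.1)--(A.3)}, and let $u_0$ be $\mathcal F_0$-measurable with $\|u_0\|_*\le\delta$.
\begin{enumerate}
\item[\rm(a)] Problem \eqref{eq} has a $BV$ entropy solution $(u,\tau_*)$. Any $BV$ entropy solution $(u',\tau')$ with the same datum agrees with $u$ on $[0,\tau_*\wedge\tau')$, almost surely.
\item[\rm(b)] Let $\hat g,\hat\sigma$ satisfy {\rm(A.2)}, and let $\hat f$ be smooth with $\|f-\hat f\|_{C^2(B)}\le\delta$. Let $(\hat u,\hat\tau)$ be a $BV$ entropy solution for the data $(\hat u_0,\hat f,\hat g,\hat\sigma)$, and let $\hat\phi,\hat\tau_*$ correspond to $\hat\sigma$. Almost surely, for all $J$ and all $t<\tau_*\wedge\hat\tau_*\wedge\hat\tau$,
\[
\|u(t)-\hat u(t)\|_{L^1(J_t)}\le C\|u_0-\hat u_0\|_{L^1(J)}
+C(1+|J|)\big(t\|Df-D\hat f\|_\infty+t\|g-\hat g\|_\infty+Y_t\big).
\]
Here $C$ is deterministic, and $Y_t=\sup_{t'\le t}\|\phi_{t'}-\hat\phi_{t'}\|_{C^1}$ satisfies
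\begin{equation}\label{Y}
E[Y_t]\le C'\sqrt t\,\|\sigma-\hat\sigma\|_{C^{n+4}}\qquad(t\le\delta),
\end{equation}
with $C'$ depending on $L$ and on the supports and derivative bounds of $\sigma,\hat\sigma$.
\end{enumerate}
\end{mainthm}

\begin{thm}[necessity]\label{thm:nec}
Assume {\rm(A.1), (A.2)} and {\rm(A.4)}.
\begin{enumerate}
\item[\rm(a)] Let $(u,\tau)$ be a $BV$ entropy solution. Almost surely, for a.e.\ $t<\tau$, the field $\sigma$ satisfies \eqref{C} at every jump of $u(t,\cdot)$.
\item[\rm(b)] Let $u_0$ consist of one admissible shock of a genuinely nonlinear family, at which $\sigma$ violates \eqref{C}. Then \eqref{eq} has no $BV$ entropy solution.
\end{enumerate}
\end{thm}

\begin{maincor}[dichotomy]
Assume {\rm(A.1), (A.2)} and {\rm(A.4)}, and let all fields be genuinely nonlinear. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Every datum with $\|u_0\|_*$ sufficiently small has a $BV$ entropy solution.
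\item[\rm(ii)] The field $\sigma$ satisfies \eqref{C} at all pairs of $\bigcup_k\cH_k$ near the origin.
\end{enumerate}
When they hold, the problem is locally well posed in the sense of the Main Theorem.
\end{maincor}

\begin{rem}
All statements concern solutions of small variation, as does the deterministic theory of general systems. They are local in time because the noise can drive the state out of $B$. The converse does not cover processes of infinite variation whose index is exactly one, such as the Cauchy process. For contact discontinuities it gives only part (a).
\end{rem}

\section{A priori estimates}\label{sec:apr}

This section is deterministic. A \emph{flow} is a c\`adl\`ag path of maps $\phi_t(x,a)$, $t\in[0,\delta]$, with $\|\phi_t-\id\|_{C^3}\le\delta$ and $\partial_x\phi_t=0$ for $|x|\ge R$. It is \emph{compatible} if each $\phi_t(x,\cdot)$ sends pairs of $\cH_k$ lying in $\frac12B$ to pairs of $\cH_k$, for all $k$.

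A compatible flow preserves the tangents of the Hugoniot curves at their base points. It therefore maps rarefaction curves to rarefaction curves. Being close to the identity, it preserves their orientation, and it maps admissible jumps to admissible jumps.

Let $\phi$ be compatible. The substitution $u=\phi_t(x,v)$ leads formally to a system with the wave curves of $f$, with the speeds and the source
\[
\Lambda_k(t,x;a,b)=\lambda_k\big(\phi_t(x,a),\phi_t(x,b)\big),\qquad
G(t,x,a)=(D\phi_t)^{-1}\big(g(x,\phi_t)-Df(\phi_t)\,\partial_x\phi_t\big).
\]
The source $G$ is bounded, Lipschitz in $(x,a)$, and independent of $x$ on each half-line $\pm x\ge R$. The speeds have three properties:
\begin{itemize}
\item $\Lambda_k$ is symmetric in $(a,b)$;
\item $\|\Lambda_k(t,\cdot)-\lambda_k\|_{C^3}\le C\delta$;
\item if the field $k$ is linearly degenerate, then $\Lambda_k(t,x;\cdot)$ takes the same value at all pairs on a given contact curve.
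\end{itemize}
No regularity in $t$ is needed for the estimates of this section.

\subsection{Front tracking and the $BV$ bound}

An \emph{$\eps$-approximation} is a function $v$, piecewise constant in $x$, constructed as follows. A physical front of family $k$ and strength $s$ joins a left state $a$ to $b=S_k(s)a$ (a contact, or a shock with $s<0$) or to $b=R_k(s)a$ (a rarefaction, $s>0$). It moves according to $\dot x=\Lambda_k(t,x;a,b)$. A non-physical front has family $n+1$, strength $|b-a|$ and speed $\bar\lambda$.

Two fronts \emph{approach} if the left one has the larger family, or if they have the same genuinely nonlinear family and one is a shock. When adjacent approaching fronts meet, they are replaced by the fronts given by the accurate or the simplified Riemann solver of \cite[Section 7.2]{Br}. Simultaneous collisions are resolved one after another. Adjacent fronts that do not approach never change order, since at any common point $(t,x)$ the speed of the left one is at most that of the right one.

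Let $V=\sum|s_\alpha|$, and let $Q=\sum|s_\alpha s_\beta|$, summed over approaching pairs. We use the following facts from \cite[Section 7.3]{Br}, valid while $V$ is small.
\begin{enumerate}
\item[(F1)] At a collision of fronts of strengths $s',s''$, the sum of the strengths in each family changes by $O(|s's''|)$, and $Q$ drops by at least $\frac12|s's''|$. Hence $V+C_0Q$ does not increase, for a large constant $C_0$.
\item[(F2)] There are finitely many collisions. The thresholds in the solvers can be chosen so that each rarefaction front has strength at most $\eps^2$, and the non-physical fronts have total strength at most $\eps^2$.
\end{enumerate}
These facts concern only the wave curves and the sequence of collisions. Their proofs use nothing about the motion except that colliding fronts approach, so they hold for our speeds.

At each time $t\in\eps\mathbb N$ we \emph{restart}. We replace $v(x)$ by $K(x,v(x))$, where
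\[
K(x,a)=a+\int_{t-\eps}^tG\big(t',\eps\lfloor x/\eps\rfloor,a\big)\,dt',
\]
and begin again, solving all Riemann problems accurately. A $C^2$ function $F(a,b)$ that vanishes for $a=b$ has the form $M(a,b)(b-a)$ with $M$ Lipschitz. So for maps $K,\hat K$ of the state,
\begin{equation}\label{kick}
|F(Ka,\hat Kb)-F(a,b)|\le C\|K-\id\|_{C^1}|a-b|+C\|K-\hat K\|_\infty .
\end{equation}
Apply this to the strengths of the Riemann problem, at the old fronts and at the $O(1/\eps)$ grid points, and use (F2). It follows that a restart changes the strengths by at most $C\eps$ in total, and changes $V$ and $Q$ by at most $C\eps$. We have proved the following.

\begin{lem}\label{lem:bv}
Let $\bar v$ be piecewise constant with $\|\bar v\|_*\le2\delta_0$. The $\eps$-approximation starting from $\bar v$ at time $t_0$ exists on $[t_0,\delta]$. It satisfies
\begin{gather*}
\TV v(t)\le C(\TV\bar v+t-t_0+\eps),\qquad \|v(t)\|_*\le C(\|\bar v\|_*+t-t_0+\eps)\le\delta_1,\\
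\|v(t)-v(t')\|_{L^1(J)}\le C(1+|J|)(|t-t'|+\eps).
\end{gather*}
\end{lem}

\subsection{The $L^1$ estimate}

Consider a physical front $\alpha$ with position $x_\alpha$, family $k$, left state $a$ and strength $s_\alpha$. Let $\Sigma_\alpha=\{a,S_k(s_\alpha)a\}$ if the field is genuinely nonlinear. Otherwise let $\Sigma_\alpha$ be the contact curve through $a$.

\begin{lem}\label{lem:L1}
Let $v,\hat v$ be $\eps$-approximations for the same flux $f$ and two compatible flows, with coefficients $(\Lambda,G)$ and $(\hat\Lambda,\hat G)$. For $t_1<t_2$,
\begin{multline}\label{L1}
\|v(t_2)-\hat v(t_2)\|_{L^1(J_{t_2})}+\int_{t_1}^{t_2}\sum_\alpha|s_\alpha|\dist\big(\hat v(t,x_\alpha),\Sigma_\alpha\big)^2dt
\le C\|v(t_1)-\hat v(t_1)\|_{L^1(J_{t_1})}\\
+C\int_{t_1}^{t_2}\Big(\eps^2+\sup_{x\in J_t,\,a,b}|\Lambda-\hat\Lambda|\Big)dt+C|J_{t_1}|\int_{(t_1-\eps)_+}^{t_2}\|G-\hat G\|_\infty\,dt .
\end{multline}
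The sum runs over the physical fronts of $v$ in $J_t$.
\end{lem}

\begin{proof}
We use the functional of \cite{BLY}. The point is that it does not involve $\Lambda$, and that its decay needs only the three properties listed above.

Define $q_i(t,x)$ by $\omega_0=v$, $\omega_i=S_i(q_i)\omega_{i-1}$, $\omega_n=\hat v$. Then $\sum|q_i|\asymp|v-\hat v|$. Put $\mu_i=\Lambda_i(t,x;\omega_{i-1},\omega_i)$.

Let $A_i(x)$ be the total absolute strength of the following physical fronts:
\begin{itemize}
\item fronts of $v$ or $\hat v$ of family $>i$ to the left of $x$, and of family $<i$ to the right of $x$;
\item if the field $i$ is genuinely nonlinear and $q_i(x)<0$, the $i$-fronts of $v$ to the left of $x$ and those of $\hat v$ to the right; if $q_i(x)\ge0$, the same with $v$ and $\hat v$ exchanged.
\end{itemize}
Set
\[
W_i=1+\kappa\big(A_i+C_0Q(v)+C_0Q(\hat v)\big),\qquad\Phi(t)=\sum_i\int_{J_t}W_i|q_i|\,dx .
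\]
The constant $\kappa$ is chosen large below. Then $\delta_1$ is taken so small that $\kappa\delta_1\le1$ and $1\le W_i\le2$.

\emph{Step 1: collisions and restarts.} By (F1), no $W_i$ increases at a collision. At a restart, the weight attached to either sign of $q_i$ changes by $O(\eps)$, and $W_i|q_i|$ is a Lipschitz function of $q_i$. By \eqref{kick}, $\Phi$ increases by at most $C\eps\Phi+C|J_t|\,\|K-\hat K\|_\infty$.

\emph{Step 2: the derivative.} Between these times $\Phi$ is Lipschitz. Differentiate it, and add the identity obtained by integrating $\partial_x(W_i|q_i|\mu_i)$ over $J_t$. The boundary terms are nonpositive because $|\mu_i|\le\bar\lambda$, and $|\partial_x\mu_i|\le C$ between fronts. Thus
\[
\Phi'\le C\Phi+\sum_{\text{fronts}}\sum_iE_i,\qquad
E_i=W_i^+|q_i^+|(\mu_i^+-\dot x)-W_i^-|q_i^-|(\mu_i^--\dot x).
\]
Here $\pm$ refers to the two sides of the front and $\dot x$ is its speed. Coinciding fronts have equal speeds for a.e.\ $t$ and are taken one at a time.

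\emph{Step 3: one front.} Let the front have states $c^-$ and $c^+=S_k(s)c^-$, and speed $\dot x=\Lambda_k(t,x;c^-,c^+)$. In the genuinely nonlinear case assume $s\le\eps^2$. Write the value of the other function at this point as
\[
c^0=S_k(\xi)c^-+\zeta,\qquad\zeta\in\operatorname{span}\{r_i(0):i\ne k\}.
\]
Then $\sum_{i\ne k}|q_i^-|\asymp|\zeta|$. Put $\mathcal D=|\zeta|+|\xi||\xi-s|$ if the field $k$ is genuinely nonlinear, and $\mathcal D=|\zeta|$ otherwise. In both cases $\dist(c^0,\Sigma_\alpha)^2\le C\mathcal D$. The constants in this step do not depend on $\kappa$.

The $C^3$ function
\[
F_i(s,\xi,\zeta)=q_i^+(\mu_i^+-\dot x)-q_i^-(\mu_i^--\dot x)
\]
vanishes for $s=0$. By the symmetry of $\cH_k$ and $\Lambda_k$, it also vanishes when $c^0=c^-$ or $c^0=c^+$, that is, when $\zeta=0$ and $\xi\in\{0,s\}$. In the linearly degenerate case it vanishes whenever $\zeta=0$. Dividing successively by these linear factors gives $|F_i|\le C|s|\mathcal D$.

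For $i\ne k$, both $\mu_i^\pm-\dot x$ have the sign of $i-k$ and are bounded away from zero. Also $W_i^+-W_i^-=\kappa|s|\sgn(k-i)$ if $q_i^\pm$ have the same sign. If they have opposite signs, then $|q_i^+|+|q_i^-|\le C|F_i|$. In either case
\begin{equation}\label{Ei}
E_i\le C|s|\mathcal D-c\kappa|s||q_i^-|\qquad(i\ne k).
\end{equation}

Suppose the field $k$ is linearly degenerate. Then $W_k^+=W_k^-$, $|q_k^+-q_k^-|\le C|s|$, $|\mu_k^\pm-\dot x|\le C|\zeta|$ and $|\mu_k^+-\mu_k^-|\le C|s||\zeta|$. Hence $E_k\le C|s||\zeta|$.

Suppose it is genuinely nonlinear. Put $\varsigma=1$ for a front of $v$ and $\varsigma=-1$ for a front of $\hat v$. At $\zeta=0$, the functions $\varsigma q_k^-$ and $\mu_k^+-\dot x$ vanish at $\xi=0$, while $\varsigma q_k^+$ and $\mu_k^--\dot x$ vanish at $\xi=s$. All four have $\xi$-derivatives between two positive constants. Therefore, with factors $\theta^\pm,\theta^0$ between two positive constants,
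\[
\mu_k^\mp-\dot x=\varsigma\theta^\pm q_k^\pm+O(|\zeta|),\qquad q_k^+-q_k^-=-\varsigma\theta^0s,\qquad \mathcal D\asymp|\zeta|+|q_k^-q_k^+| .
\]
If $q_k^\pm$ have the same sign, then $W_k^+-W_k^-=-\varsigma\kappa|s|\sgn q_k^\pm$, and
\[
E_k\le2|F_k|-\varsigma\kappa|s|\,q_k^-(\mu_k^--\dot x)\le C|s|\mathcal D-c\kappa|s||q_k^-q_k^+| ,
\]
where we used $\kappa|q_k^-|\le C$. If they have opposite signs, then $|q_k^\pm|\le C|s|$. For $s<0$ we then have $\varsigma q_k^+\ge0\ge\varsigma q_k^-$, so $E_k\le C|s||\zeta|-c|q_k^-q_k^+|$. For $0<s\le\eps^2$ we have $|q_k^-q_k^+|\le C\eps^2|s|$ and $E_k\le C|s||\zeta|+C\eps^2|s|$.

Add \eqref{Ei} and recall that $\kappa|s|\le C$. For $\kappa$ large we obtain, in all cases,
\begin{equation}\label{Esum}
\sum_iE_i\le(C-c\kappa)|s|\mathcal D+C\eps^2|s|\le-|s|\mathcal D+C\eps^2|s| .
\end{equation}

\emph{Step 4: errors.} At a rarefaction front, replacing $R_k(s)c^-$ by $S_k(s)c^-$ changes each $E_i$ by $O(s^2)=O(\eps^2|s|)$. At a front of $\hat v$, replacing the speed $\hat\Lambda_k$ by $\Lambda_k$ changes $E_i$ by $O(|s||\Lambda-\hat\Lambda|)$. The non-physical fronts contribute $O(\eps^2)$ in total. Now \eqref{Esum}, Step 1 and Gronwall's inequality give \eqref{L1}.
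\end{proof}

Given $t_0$ and $\bar v$ with $\|\bar v\|_*\le2\delta_0$, approximate $\bar v$ in $L^1_{\rm loc}$ by piecewise constant functions, without increasing its supremum or its variation. By Lemma \ref{lem:bv} and Helly's theorem, the $\eps$-approximations have a limit in $L^1_{\rm loc}$, uniformly in $t$, along a fixed free ultrafilter on $\{1,\frac12,\frac13,\dots\}$. (The ultrafilter only serves to take all limits along the same values of $\eps$.) We call this limit the \emph{trajectory} $P_{t_0,t}\bar v$. By \eqref{L1} it does not depend on the other choices.

\begin{prop}\label{prop:traj}
Trajectories satisfy the bounds of Lemma \ref{lem:bv}, and \eqref{L1} without the sum over fronts, with $\eps=0$. Moreover, let $v$ be a trajectory and let $t_1<\delta$ be a time in its domain.
\begin{enumerate}
\item[\rm(a)] For $t>t_1$ we have $\TV(v(t);J_t)\le C\big(\TV(v(t_1);J_{t_1})+t-t_1\big)$.
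\item[\rm(b)] For every $y$, the function $\xi\mapsto\phi_{t_1}\big(y,v(t_1+h,y+h\xi)\big)$ converges in $L^1_{\rm loc}$, as $h\downarrow0$, to Lax's self-similar solution with the states $\phi_{t_1}(y,v(t_1,y\pm))$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement follows by passing to the limit. Since $\delta_0\ll\delta_1$, the construction also applies to data as large as $v(t_1)$.

For (a), note that by \eqref{L1} $v$ agrees on $J_t$ with the trajectory whose datum at $t_1$ is $v(t_1)|_{J_{t_1}}$, extended by constants.

For (b), take the constant flow $\hat\phi=\phi_{t_1}(y,\cdot)$, the source $\hat G=0$ and the Riemann datum $v(t_1,y\pm)$. Its approximations are fans without collisions. The map $\hat\phi$ sends their limit to Lax's solution, because it preserves the oriented wave curves. Apply \eqref{L1} on an interval of length $O(h)$ around $y$. The right side is $o(h)$, since $\phi$ is right-continuous.
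\end{proof}

\begin{rem}\label{rem:kicks}
In Section \ref{sec:loss} we allow finitely many extra restarts, called \emph{kicks}, with $K=e^{\Delta_i\sigma}$ and $\sum|\Delta_i|\le\delta$. By \eqref{kick}, a kick costs $C(|\Delta_i|+\eps^2)$ where a restart costs $C\eps$. So for small $\eps$ the bound $\|v\|_*\le\delta_1$ remains true, and so does \eqref{L1} for approximations with the same kicks. The constants do not depend on the number of kicks.
\end{rem}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Pathwise solutions}

A \emph{curve} is a Lipschitz map $t\mapsto v(t)\in L^1_{\rm loc}$ with $\|v(t)\|_*\le\delta_1$. It has locally bounded variation in $(t,x)$. If $\psi(x,a)$ is $C^1$, then $t\mapsto\psi(\cdot,v(t))$ has for a.e.\ $t$ a weak derivative $\partial_t^\psi v(t)$, which is a measure in $x$. It is linear in $\psi$, and
\begin{equation}\label{chain}
|\partial_t^\psi v(t)|\le\|D\psi\|_\infty\,|\partial_tv(t)| .
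\end{equation}
By separability, the exceptional set of times can be taken independent of $\psi$.

Let $\phi$ be a flow, compatible or not, and put $u(t)=\phi_t(\cdot,v(t))$. We call the curve $v$ a \emph{pathwise solution} for $(f,g,\phi)$ if, for a.e.\ $t$, all jumps of $u(t)$ are admissible and
\begin{equation}\label{path}
\partial_t^{\phi_t}v(t)+\partial_xf(u(t))=g(\cdot,u(t)).
\end{equation}
Taking $\psi=\phi_t-\id$ in \eqref{chain}, we see that \eqref{path} implies $|\partial_tv(t)|(J)\le C(1+|J|)$.

Let $w$ be a pathwise solution for $(\hat f,\hat g,\hat\phi)$, and put
\[
e(t)=\|Df-D\hat f\|_\infty+\|g-\hat g\|_\infty+\|\phi_t-\hat\phi_t\|_{C^1}.
\]
Fix $t_0$ and let $U(t)=\phi_{t_0}(\cdot,w(t))$. The map $f\circ\phi_{t_0}-\hat f\circ\hat\phi_t$ has Lipschitz constant at most $Ce(t_0)+o(1)$ as $t\downarrow t_0$. Together with \eqref{chain} and \eqref{path}, this gives
\begin{equation}\label{frozen}
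\partial_tU+\partial_xf(U)=g(\cdot,U(t_0))+\mathcal E(t),\qquad|\mathcal E(t)|(J)\le C(1+|J|)e(t_0)+o(1).
\end{equation}

\begin{lem}\label{lem:reg}
Let $w$ be a curve. Almost every $t_0$ is \emph{regular}, in the following sense.
\begin{enumerate}
\item[\rm(a)] For every $y$ there is a speed $\dot y$ such that, as $h\downarrow0$, the function $(t,x)\mapsto w(t_0+ht,y+hx)$ converges in $C([0,1];L^1_{\rm loc})$ to the jump with states $w(t_0,y\pm)$ travelling at speed $\dot y$. We put $\dot y=0$ if the states are equal.
\item[\rm(b)] As $h\downarrow0$ in a set of density one at $0$, for all $y_1<y_2$ and $\beta>0$,
\[
\limsup\ \TV\big(w(t_0+h);(y_1+(\dot y_1+\beta)h,\ y_2+(\dot y_2-\beta)h)\big)\le\TV\big(w(t_0);(y_1,y_2)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Outside a set of zero one-dimensional Hausdorff measure, every point is an approximate continuity point or an approximate jump point of the $BV$ function $w$ \cite[Theorem 3.78]{AFP}. That set projects to a null set of times. The rescaled functions are equi-Lipschitz in $t$ with values in $L^1_{\rm loc}$. So they converge uniformly in $t$, and the limiting jump line is not a line $t=\text{const}$. This proves (a).

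For (b), let $t_0$ also be a point of approximate continuity of $\TV w(t)$. By (a) and lower semicontinuity, the variation to the left of the interval has lower limit at least $\TV(w(t_0);(-\infty,y_1))$ plus the size of the jump at $y_1$. The same holds on the right. Subtract these from the total variation.
\end{proof}

If $w$ is a pathwise solution, blow up \eqref{frozen} with the two sets of data equal. This shows that at a regular time $\dot y$ is the Rankine--Hugoniot speed of the corresponding jump of $\hat\phi_{t_0}(\cdot,w(t_0))$.

\begin{lem}\label{lem:exist}
For a compatible flow, every trajectory is a pathwise solution.
\end{lem}

\begin{proof}
Fix $t_0$ and a test function $\chi(x)$. Let $v$ be an $\eps$-approximation and $u=\phi_t(\cdot,v)$. By compatibility, the jump of $u$ at a physical front satisfies the Rankine--Hugoniot relation, up to $O(s^2)$ at a rarefaction. Denote jumps by brackets. Between restarts,
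\begin{align*}
\frac d{dt}\int\chi\,\phi_{t_0}(x,v)\,dx&=-\sum_\alpha\chi(x_\alpha)\,[f(u)]_\alpha+O\big(\eps^2+\|\phi_t-\phi_{t_0}\|_{C^1}\big)\\
&=\int\big(\chi'f(u)+\chi\,Df(u)\,(\partial_x\phi_t)(x,v)\big)dx+O\big(\eps^2+\|\phi_t-\phi_{t_0}\|_{C^1}\big).
\end{align*}
As $\eps\to0$, the restarts contribute $\iint\chi\,D\phi_{t_0}G\,dx\,dt$. By the definition of $G$ and the right-continuity of $\phi$, the trajectory satisfies
\[
\int\chi\,\big(\phi_{t_0}(x,v(t_0+h))-\phi_{t_0}(x,v(t_0))\big)dx=\int_{t_0}^{t_0+h}\!\!\int\big(\chi'f(u)+\chi\,g(x,u)\big)dx\,dt+o(h).
\]
This is \eqref{path}. At a regular time, Lemma \ref{lem:reg}(a) and Proposition \ref{prop:traj}(b) show that Lax's solution for each jump of $u$ consists of that jump alone. So the jump is admissible.
\end{proof}

\begin{prop}\label{prop:stab}
Let $\phi$ be a compatible flow, let $\hat\phi$ be any flow, and let $\|f-\hat f\|_{C^2}\le\delta$. Let $w$ be a pathwise solution for $(\hat f,\hat g,\hat\phi)$ on $[t_1,t_2]$ with $\|w\|_*\le2\delta_0$. Then the trajectories for $(f,g,\phi)$ satisfy
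\[
\|w(t_2)-P_{t_1,t_2}w(t_1)\|_{L^1(J_{t_2})}\le C(1+|J|)\int_{t_1}^{t_2}e(t)\,dt .
\]
\end{prop}

\begin{proof}
By \eqref{L1},
\[
\|P_{t_0+h,t_2}w(t_0+h)-P_{t_0,t_2}w(t_0)\|_{L^1(J_{t_2})}\le C\|w(t_0+h)-P_{t_0,t_0+h}w(t_0)\|_{L^1(J_{t_0+h})}.
\]
In particular $t_0\mapsto P_{t_0,t_2}w(t_0)$ is Lipschitz. Fix a regular time $t_0$, and put $U(t)=\phi_{t_0}(\cdot,w(t))$ and $U'(t)=\phi_{t_0}(\cdot,P_{t_0,t}w(t_0))$. It suffices to prove
\begin{equation}\label{local}
\limsup_{h\downarrow0}\frac1h\|U(t_0+h)-U'(t_0+h)\|_{L^1(J_{t_0+h})}\le C(1+|J|)e(t_0).
\end{equation}
Given $\theta>0$, partition $J_{t_0}$ by points $y_0<\dots<y_N$ such that each $(y_{i-1},y_i)$ has length at most $\theta$ and carries variation of $w(t_0)$ at most $\theta$.

\emph{Between the points.} Let $I^i(h)=(y_{i-1}+\bar\lambda h,\,y_i-\bar\lambda h)$. Let $u_i$ be a value of $U(t_0)$ on $I^i(0)$, and put $A_i=Df(u_i)$. By \eqref{frozen} and Lemma \ref{lem:exist}, the difference $Z=U-U'$ vanishes at $t_0$ and solves
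\[
\partial_tZ+A_i\partial_xZ=\mathcal E-\mathcal E'-\partial_x\big(f(U)-A_iU\big)+\partial_x\big(f(U')-A_iU'\big),
\]
with $|\mathcal E'(t)|(J)=o(1)$. Integrating along the characteristics of $A_i$, we bound $\|Z(t_0+h)\|_{L^1(I^i(h))}$ by $C$ times the mass of the right side in the trapezoid.

At time $t_0+h$, the last two terms have mass at most
\[
C\sup_{I^i(h)}|U-u_i|\ \TV(U;I^i(h))+C\sup_{I^i(h)}|U'-u_i|\ \TV(U';I^i(h)).
\]
Both suprema are at most $C\theta+o(1)$ for $h$ in a set of density one. This follows from Lemma \ref{lem:reg}(b), Proposition \ref{prop:traj}(a) and continuity in $L^1$. The variations have a bounded sum over $i$. So these intervals contribute at most $C(1+|J|)(e(t_0)+\theta)$ to \eqref{local}.

\emph{Near the points.} Fix $y=y_i$. Let $w^\pm=w(t_0,y\pm)$, $u^\pm=\phi_{t_0}(y,w^\pm)$ and $\hat u^\pm=\hat\phi_{t_0}(y,w^\pm)$. By Lemma \ref{lem:reg}(a) and Proposition \ref{prop:traj}(b), the interval $|x-y|\le\bar\lambda h$ contributes the $L^1(-\bar\lambda,\bar\lambda)$ distance between the jump $(u^-,u^+)$ placed at $\dot y$ and Lax's solution for these states. This is zero if $w^-=w^+$.

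Otherwise $(\hat u^-,\hat u^+)$ is an admissible jump for $\hat f$, of some family $k$, with speed $\dot y$. Put $e_0=\min(e(t_0),\delta)$. We have $|u^\pm-\hat u^\pm|\le Ce_0$ and $|[u]-[\hat u]|\le Ce_0|[w]|$. Hence
\[
\big|(A(u^-,u^+)-\dot y)[u]\big|\le Ce_0|[w]|,\qquad|\dot y-\lambda_k(u^-,u^+)|\le Ce_0 .
\]
So the components of $[u]$ along the eigenvectors of $A(u^-,u^+)$ of the other families are $O(e_0|[w]|)$. These components are defining functions for $\cH_k$. Thus $u^+$ lies within $Ce_0|[w]|$ of a state $S_k(s)u^-$.

If the field $k$ is genuinely nonlinear for $f$, it is so for $\hat f$, with the same orientation. Then $l_k(0)\cdot[\hat u]\le-c|[w]|$, and so $s<0$. In all cases $(u^-,S_k(s)u^-)$ is admissible, and its speed is within $Ce_0$ of $\dot y$. Lax's solution depends on its states in a Lipschitz way in $L^1_{\rm loc}$, by \eqref{L1}. So the contribution of $y$ is at most $Ce_0|[w]|$.

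Sum over the points and let $\theta\to0$ to obtain \eqref{local}.
\end{proof}

\subsection{Return to the stochastic equation}

From now on $\phi$ is the stochastic flow of Section \ref{sec:pre}. The next lemma does not use (A.3).

\begin{lem}\label{lem:ito}
Let $0<\tau\le\tau_*$ be a stopping time. Let $u$ be adapted and c\`adl\`ag, with $\|u(t)\|_*\le\delta_0$ and $u(t)=\phi_t(\cdot,v(t))$ for $t<\tau$. Then $(u,\tau)$ is a $BV$ entropy solution if and only if, almost surely, $v$ is a pathwise solution on $[0,\tau)$.
\end{lem}

\begin{proof}
Suppose first that $v$ is a curve, and stop it at $\tau$. We claim that, in distributions,
\begin{equation}\label{IW}
u(t)=u_0+\cN_t[u]+\int_0^t\partial_t^{\phi_{t'}}v(t')\,dt'\qquad(t<\tau).
\end{equation}
For a partition $(t_j)$ of $[0,t]$, split the increment of $\phi_t(v(t))$ as
\[
\big[\phi_{t_{j+1}}(v(t_j))-\phi_{t_j}(v(t_j))\big]+\big[\phi_{t_{j+1}}(v(t_{j+1}))-\phi_{t_{j+1}}(v(t_j))\big].
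\]
Since $v(t_j)$ is $\mathcal F_{t_j}$-measurable, the first bracket is the increment of $\cN[\phi_\cdot(v(t_j))]$. The functions $b$, $\sigma$ and $\eta/|z|$ are bounded and Lipschitz. So by It\^o's isometry the first brackets sum to $\cN_t[u]$ in the limit, in probability. The second bracket is the integral of $\partial_t^\psi v$ over $[t_j,t_{j+1}]$, with $\psi=\phi_{t_{j+1}}$. By \eqref{chain} and right-continuity, these sum in the limit to the last term of \eqref{IW}.

Given \eqref{IW}, Definition \ref{def:sol}(2) is equivalent to \eqref{path}. It remains to show that $v$ is Lipschitz whenever $u$ is a solution.

Let $\varrho_j$ be mollifiers in $x$, and put $H_j=\varrho_j*(g(\cdot,u)-\partial_xf(u))\,1_{t<\tau}$. Then $\|H_j(t)\|_{L^1(J)}\le C(1+|J|)$. For each $x$, solve
\[
\dot v_j=D\phi_t(x,v_j)^{-1}H_j,\qquad v_j(0)=\varrho_j*u_0 .
\]
The $v_j$ are equi-Lipschitz in $L^1(J)$. The argument for \eqref{IW} shows that $u_j=\phi_t(\cdot,v_j)$ satisfies $u_j=\varrho_j*u_0+\int_0^tH_j\,dt'+\cN_t[u_j]$. Hence, for $t<\tau$,
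\[
\varrho_j*u-u_j=\big(\varrho_j*\cN_t[u]-\cN_t[\varrho_j*u]\big)+\big(\cN_t[\varrho_j*u]-\cN_t[u_j]\big).
\]
The first term tends to zero in mean square in $L^2(J)$, by It\^o's isometry and dominated convergence. The inequalities of Doob and Gronwall then give
\[
E\sup_{t<\tau}\|\varrho_j*u-u_j\|_{L^2(J)}^2\to0 .
\]
Along a subsequence, almost surely $v_j(t)\to v(t)$ for all $t<\tau$. So $v$ is Lipschitz.
\end{proof}

We can now prove the Main Theorem. A Marcus equation whose vector fields are tangent to a submanifold leaves that submanifold invariant \cite[Section 4]{KPP}. By (A.3) and \eqref{tan}, this applies to the two-point motion $(\phi_t(x,a),\phi_t(x,b))$ and to $\cH_k$. Indeed, if $a,b\in\frac12B$, the motion and its jump arcs stay in $B^2$ before $\tau_*$. By continuity in $(x,a,b)$, the flow equal to $\phi_t$ for $t<\tau_*$ and to $\id$ afterwards is almost surely compatible.

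Let $v(t)=P_{0,t}u_0$ for this flow. By Lemma \ref{lem:exist}, it is a pathwise solution. By \eqref{L1} and Proposition \ref{prop:stab}, $v(t)$ depends continuously on $u_0\in L^1_{\rm loc}$ and on the flow in $L^1(0,t;C^1)$. Hence $v$ is adapted. Since $\|v(t)\|_*\le C\delta$, Lemma \ref{lem:ito} shows that $u=\phi_t(\cdot,v)$ is a $BV$ entropy solution up to $\tau_*$.

Let $\hat u=\hat\phi_t(\cdot,w)$ be as in (b). Then $\|w\|_*\le2\delta_0$, and $w$ is a pathwise solution by Lemma \ref{lem:ito}. Proposition \ref{prop:stab} and \eqref{L1} give
\[
\|v(t)-w(t)\|_{L^1(J_t)}\le C\|u_0-\hat u_0\|_{L^1(J)}+C(1+|J|)\int_0^te(t')\,dt'.
\]
As $|u-\hat u|\le2|v-w|+Y_t$, this is the estimate in (b). With equal data it gives uniqueness.

It remains to check \eqref{Y}, which is a standard estimate for ordinary stochastic equations. Put $d_\sigma=\|\sigma-\hat\sigma\|_{C^{n+4}}$. The coefficients $b,\sigma,\eta/|z|$ of the two flows differ by $O(d_\sigma)$ in $C^{n+2}$. Differentiate the equations up to $n+2$ times in $(x,a)$. Induction on the order, with the inequalities of Burkholder and Gronwall, bounds each derivative of $\phi_t-\hat\phi_t$ by $C_qd_\sigma$ in every $L^q(\Omega)$. Inserting this bound in the equations once more and using Doob's inequality, we bound the supremum over $[0,t]$ by $C\sqrt t\,d_\sigma$ in $L^2(\Omega)$. By (A.2) only a compact set of $(x,a)$ matters, and Sobolev's embedding gives \eqref{Y}. \qed

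\section{Loss of $BV$ regularity}\label{sec:loss}

We prove Theorem \ref{thm:nec}. Under (A.4) the stochastic flow is $\phi_t=e^{L_t\sigma}$. In this section $P$ denotes the trajectories for the identity flow, which solve $\partial_tu+\partial_xf(u)=g(u)$.

Let $(u,\tau)$ be a $BV$ entropy solution. We may assume that $\tau\le\tau_*$, and that $|L_t|$ is so small before $\tau$ that $e^{(L_t-L_{t_0})\sigma}$ is a flow for each $t_0<\tau$. For part (b) we simply decrease $\tau$. For part (a) we restart at the successive stopping times at which these bounds fail. These times have independent, identically distributed positive increments, so they do not accumulate.

By Lemma \ref{lem:ito}, $v(t)=e^{-L_t\sigma}u(t)$ is a pathwise solution. Hence $e^{L_{t_0}\sigma}v(t)$ is one for the flow $e^{(L_t-L_{t_0})\sigma}$. Proposition \ref{prop:stab} gives, for $t_0<t<\tau$ and every interval $I$ of length at most one,
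\begin{equation}\label{split}
\big\|e^{(L_{t_0}-L_t)\sigma}u(t)-P_{t_0,t}u(t_0)\big\|_{L^1(I)}\le C\int_{t_0}^t|L_{t'}-L_{t_0}|\,dt' .
\end{equation}

\subsection{Roughness of the driving path}

\begin{lem}\label{lem:path}
There is $M>0$ with the following property. For each $\theta\in(0,1)$, almost surely there are arbitrarily small $h>0$, and numbers $a>0$ and $0<\ell<h/4$ with $Mha=\theta^{3/2}\ell$, such that the step function $X_t=L_{\theta\ell\lfloor t/\theta\ell\rfloor}$ satisfies
\begin{equation}\label{X}
\TV(X;[0,2h])\le\theta,\qquad\int_0^{2h}|L-X|\,dt\le\theta^2\ell,
\end{equation}
and
\begin{equation}\label{rough}
\big|\{t\in(0,h/4):\ |L_{t+\ell}-L_t|\ge a/M\}\big|\ge h/M .
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi(r)=\Gamma^2r^{-2}+\int\min(1,z^2r^{-2})\,\nu(dz)$, so that $\nu(|z|>r)\le\Psi(r)$. By (A.4) there is $p\in(1,2)$ for which $r^p\Psi(r)$ is unbounded as $r\downarrow0$. Choose a sequence of values $a\downarrow0$ with
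\[
a^p\Psi(a)=\max_{a\le r\le1}r^p\Psi(r)\ge1 .
\]
Put $\ell=1/\Psi(a)\le a^p$ and $h=\theta^{3/2}\ell/(Ma)$. Then $h\to0$ and $\ell/h\to0$.

By the choice of $a$,
\[
\int_{|z|>a}|z|\,\nu(dz)\le a\Psi(a)+\int_a^1\Psi(r)\,dr\le Ca/\ell .
\]
The Gaussian part and the compensated jumps of size at most $a$ have variance at most $a^2t/\ell$. Therefore $E|L_t|\le Ca\sqrt{t/\ell}$ for $t\le\ell$. The two quantities in \eqref{X} thus have expectations at most $C\theta/M$ and $C\theta^2\ell/M$. So \eqref{X} fails with probability at most $C/M$.

The variable $L_\ell/a$ is infinitely divisible. Its Gaussian variance, plus the integral of $\min(1,z^2)$ against its L\'evy measure, equals one. By the convergence criterion for infinitely divisible laws \cite[Theorem 8.7]{Sa}, no subsequence tends to $0$ in probability. Hence $\mathbb P(|L_\ell|\ge ca)\ge c$ along the sequence. For $M\ge8/c$, it follows that \eqref{rough} has probability at least $c/2$.

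For $M$ large, independently of $\theta$, the three bounds hold together with probability at least $c/4$. So they hold infinitely often with positive probability. By Blumenthal's zero-one law this probability is one.
\end{proof}

\subsection{The second jump condition}

We prove Theorem \ref{thm:nec}(a). By Fubini's theorem, almost surely, a.e.\ $t_0<\tau$ has two properties: it is regular for $v$, and Lemma \ref{lem:path} holds for $L_{t_0+\cdot}-L_{t_0}$ and all rational $\theta$. Fix such a $t_0$. Suppose that $u(t_0)$ has an admissible jump $(u^-,u^+)$, of family $k$ and speed $\lambda$, at which \eqref{C} fails. Translate so that it lies at $(t,x)=(0,0)$ and $L_0=0$. Constants may now depend on $u^\pm$, but not on $\theta$, $h$ or $\eps$.

Near $(u^-,u^+)$, the strengths $s_j(\cdot,\cdot)$, $j\ne k$, of the Riemann problem are defining functions for $\cH_k$. By \eqref{tan} there is $j\ne k$ with
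\[
\varkappa=\frac d{d\Delta}\Big|_{\Delta=0}s_j\big(e^{\Delta\sigma}u^-,e^{\Delta\sigma}u^+\big)\ne0 .
\]
After a reflection we may assume $j>k$.

Take $\theta$ small, then $x_0>0$ such that $\TV(u(0);\{0<|x|<x_0\})\le\theta^2$. Then take $h\le\theta^2$, $h\ll x_0$, with $a,\ell,X$ as in Lemma \ref{lem:path}.

\emph{Step 1: comparison with a kicked solution.} Put $w(t)=e^{(X_t-L_t)\sigma}u(t)$. Let $\tilde u$ be an $\eps$-approximation for the identity flow, with a kick $e^{\Delta\sigma}$ at each jump $\Delta$ of $X$. Its datum approximates $u(0)$ on $(-x_0,x_0)$, has the jump $(u^-,u^+)$ at $0$, and has variation at most $\theta^2$ elsewhere.

Consider the kicked trajectories that start from $u$ at two consecutive grid times of $X$. By \eqref{split}, they differ just after the second time by at most $C\int|L-X|\,dt$, the integral being taken over that step. By Remark \ref{rem:kicks}, this difference is later amplified by at most a fixed constant. Summing over the steps and using \eqref{X}, we obtain, for suitable arbitrarily small $\eps$,
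\begin{equation}\label{close}
\|w(T)-\tilde u(T)\|_{L^1(-\bar\lambda T,\bar\lambda T)}\le C\theta^2\ell\qquad(T\le2h).
\end{equation}
Let $4\beta$ be a lower bound for the gaps between the speeds of different families. By Lemma \ref{lem:reg}(b), for $h$ small we can fix $T\in[h,2h]$ with
\begin{equation}\label{zone}
\TV(w(T);Z)\le C\theta^2,\qquad Z=\big((\lambda+\beta)T,\ \bar\lambda T\big).
\end{equation}

\emph{Step 2: the waves of $\tilde u$.} Call the $k$-front issuing from the origin the main front, and let $\gamma(t)$ be its position. Let $V'$ be the total strength of all other fronts. Initially $V'+Q\le C\theta^2$. The restarts, and the removal of non-physical fronts at the kicks, change the strengths by at most $C\theta^2$ in total, since $h\le\theta^2$ and $\eps$ is small.

A kick $\Delta$ changes the strengths by $O(|\Delta|)$ at the main front and by $O(|\Delta|V')$ elsewhere. With (F1) and \eqref{X}, this gives $V'\le C\theta$. So the states on the two sides of $\gamma$ stay within $C\theta$ of $u^\mp$, respectively, and the main front persists.

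Fronts issuing from one point do not approach each other. Hence a kick increases $Q$ by at most $C|\Delta|\theta$. By (F1),
\begin{equation}\label{inter}
\sum_{\text{collisions}}|s's''|\le C\theta^2 .
\end{equation}
In particular, the fronts that hit the main front have total strength $O(\theta^2)$. At each kick, the main front emits a $j$-wave of strength $\varkappa\Delta+O(\theta|\Delta|)$. To the right of $\gamma$, the signed strength of the $j$-fronts is therefore conserved, except for the emissions $\varkappa\Delta$ and for errors whose absolute values sum to $O(\theta^2)$.

\emph{Step 3: most $j$-characteristics survive.} For $t\in(0,h/2)$, let $y(t,\cdot)$ solve $\partial_{t'}y=\lambda_j(\tilde u(t',y))$, starting from the right side of $(t,\gamma(t))$. We kill it when it meets a $j$-front. We discard the finitely many $t$ for which it passes through a point where fronts are created or changed. It crosses the fronts of other families transversally and never returns to $\gamma$.

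Put $\mathcal J(t,t')=-\partial_ty(t,t')$, and $\mathcal J=0$ after the killing. Initially $\mathcal J=\lambda_j-\dot\gamma\ge4\beta$. As a function of $t'$, it changes only at fronts. At a front of another family with speed $\dot x$ and strength $s$, it is multiplied by the ratio of the two values of $\lambda_j-\dot x$, which is $1+O(|s|)$.

The characteristics that hit one side of a front during a time $dt'$ satisfy $\mathcal J\,dt\le|\lambda_j-\dot x|\,dt'$. At a $j$-front, $|\lambda_j-\dot x|\le C|s|$. Hence
\[
\int_0^{h/2}\TV\big(\mathcal J(t,\cdot);[t,T]\big)\,dt\le C\int_0^TV'\,dt'\le C\theta h .
\]
So the set $\mathcal T=\{t:\mathcal J(t,T)\ge\beta\}$ fills $(0,h/2)$ up to measure $C\theta h$. On $\mathcal T$, the map $y(t)=y(t,T)$ is decreasing and piecewise affine with $|y'|\ge\beta$. It takes values in $Z$, because $\dot\gamma=\lambda+O(\theta)$ and $T-t\ge T/2$.

\emph{Step 4: the outgoing wave is a copy of the noise.} Let $t_1<t_2$ belong to $\mathcal T$. No $j$-front crosses their characteristics. By Step 2, the $j$-fronts between $y(t_2)$ and $y(t_1)$ at time $T$ have signed strength $\varkappa(X_{t_2}-X_{t_1})$, plus the errors that occurred between the two characteristics.

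Across a front to the right of $\gamma$, the jump of $l_j(u^+)\cdot\tilde u$ is $s+O(\theta|s|)$ for a $j$-front, and $O(\theta|s|)$ for any other physical front. Since $V'\le C\theta$, the function
\[
t\mapsto l_j(u^+)\cdot\tilde u(T,y(t))+\varkappa X_t
\]
has variation at most $C\theta^2$ on $\mathcal T$.

Now replace $\tilde u$ by $w$, using \eqref{close} and $|y'|\ge\beta$. Then use \eqref{zone}, and replace $X$ by $L$, using \eqref{X}. We find that on $\mathcal T$
\[
L=B_1+B_2,\qquad\TV(B_1)\le C\theta^2,\qquad\|B_2\|_{L^1(\mathcal T)}\le C\theta^2\ell .
\]
Extend $B_1$ to $(0,h/2)$ without increasing its variation. Then
\[
\int_{\mathcal T\cap(\mathcal T-\ell)}|L_{t+\ell}-L_t|\,dt\le\ell\,\TV(B_1)+2\|B_2\|_{L^1(\mathcal T)}\le C\theta^2\ell .
\]
By \eqref{rough}, the left side is at least $(h/M-2C\theta h)\,a/M\ge\theta^{3/2}\ell/(2M^3)$. This is impossible for small $\theta$, and part (a) is proved. \qed

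\subsection{A shock cannot disappear}

The pairs of $\cH_k$ at which \eqref{C} fails form a relatively open set. So Theorem \ref{thm:nec}(b) follows from part (a) and the next lemma.

\begin{lem}
Let $(u,\tau)$ be a $BV$ entropy solution whose datum is one admissible shock $(u^-,u^+)$ of a genuinely nonlinear family. Almost surely, for every neighbourhood of $(u^-,u^+)$, there is a set of times $t<\tau$ of positive measure at which $u(t)$ has a jump in that neighbourhood.
\end{lem}

\begin{proof}
We follow the shock down through a sequence of scales. Constants may depend on $u^\pm$.

\emph{Step 1: choice of the time.} Let $h<\tau$ be a negative power of $2$. For $i\ge0$ put $\ell_i=16^{-i}h$, and divide $[0,h)$ into blocks of length $8^{-i}h$. Let $t_i$ be the left end of the block containing $t$, and put
\[
\pi_i(t)=\frac1{\ell_i}\int_{t_i}^t|L_{t'}-L_{t_i}|\,dt'.
\]
Since $E|L_t|\le C\sqrt t$, we have $E\pi_i(t)\le C2^{-i/2}\sqrt h$. So, almost surely, the mean of $\sum_i\pi_i$ over $(0,h)$ tends to zero as $h\to0$.

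On each block, choose an $\eps$-approximation $\tilde u_i$ of $P_{t_i,t}u(t_i)$, with $\eps\le2^{-i}$ and with error at most $2^{-i}\ell_i$ in $L^1(-1,1)$. By \eqref{split}, for any interval $I\subset(-1,1)$ of length $\ell_i$,
\begin{equation}\label{approx}
\big\|u(t)-e^{(L_t-L_{t_i})\sigma}\tilde u_i(t)\big\|_{L^1(I)}\le C(\pi_i(t)+2^{-i})\,\ell_i .
\end{equation}
Summing over the physical fronts of $\tilde u_i(t)$, put
\[
\mathcal D_i(t)=\sum_\alpha\frac{|s_\alpha|}{\ell_i}\int_{-\ell_i}^{\ell_i}\dist\big(\tilde u_i(t,x_\alpha+y),\Sigma_\alpha\big)^2dy .
\]
Apply \eqref{L1} to $\tilde u_i$ and its translate by $y$, whose initial distance is at most $C|y|$. This shows that the mean of $\mathcal D_i$ over each block is at most $C2^{-i}$.

Put $e_i=\pi_i+2^{-i}+\mathcal D_i^{1/2}$. Given a small $\theta>0$, choose $i_0$ large and then $h$ small. We obtain $\sup_{[0,h]}|L|\le\theta$, and a set of $t\in(0,h)$ of positive measure on which
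\begin{equation}\label{sum}
\sum_{i\ge i_0}e_i(t)+16^{i_0}(\pi_0(t)+h)\le\theta .
\end{equation}
Fix such a $t$ at which the jumps of $u(t)$ are admissible.

\emph{Step 2: two values at each scale.} For an interval $I$, let $m_I$ be the law of $u(t,x)$ when $x$ is uniform on $I$. Let $\mathcal W$ be the Wasserstein distance of order one, and put $m_*=\frac12(\delta_{u^-}+\delta_{u^+})$. We claim that there is $c_*>0$ such that, if $|I|=\ell_i$, $i\ge i_0$ and $\mathcal W(m_I,m_*)+\theta\le c_*$, then
\begin{equation}\label{two}
\mathcal W(m_I,m')\le Ce_i\quad\text{for some probability $m'$ supported on two points.}
\end{equation}
Indeed, by \eqref{approx} the law of $\tilde u_i(t)$ on $I$ is also close to $m_*$. So its physical fronts in $I$ have total strength at least $c$. For one of them, the mean of $\dist(\tilde u_i(t),\Sigma_\alpha)$ over $I$ is then at most $C\mathcal D_i^{1/2}$. The set $\Sigma_\alpha$ passes close to both $u^-$ and $u^+$, so it is not a contact curve. It is therefore a two-point set, and \eqref{approx} gives \eqref{two}.

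\emph{Step 3: iteration.} An optimal coupling in \eqref{two} assigns the first atom of $m'$ to a subset $F\subset I$, and the second atom to $I\setminus F$. By the intermediate value theorem, there is an interval $I'\subset I$ of length $|I|/16$ in which $F$ has the same density as in $I$. Then $\mathcal W(m_{I'},m')\le16\,\mathcal W(m_I,m')$, and so $\mathcal W(m_{I'},m_I)\le Ce_i$.

Start with the interval $I_{i_0}$ of length $\ell_{i_0}$ centred at the position at time $t$ of the unforced shock. By \eqref{L1}, $P_{0,t}u_0$ is within $Ch^2$ of that shock in $L^1(I_{i_0})$. By \eqref{split} and \eqref{sum}, $\mathcal W(m_{I_{i_0}},m_*)\le C\theta$. Induction and \eqref{sum} now give nested intervals $I_i$ of length $\ell_i$ with $\mathcal W(m_{I_i},m_*)\le C\theta$ for all $i\ge i_0$.

These intervals shrink to a point $y$. Every limit of the $m_{I_i}$ is supported on the two values $u(t,y\pm)$. So these values are within $C\theta$ of $u^-$ and $u^+$, in some order. Admissibility excludes the reversed order.
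\end{proof}

\section{Proof of the Main Corollary, and gas dynamics}\label{sec:cor}

If (ii) holds, then (A.3) holds on a smaller ball, and the Main Theorem gives (i) and well-posedness. Suppose (ii) fails. Then \eqref{C} fails at pairs $(a,b)\in\cH_k$ arbitrarily close to the origin. The condition is symmetric in $(a,b)$, and one of the two orders is an admissible shock. By Theorem \ref{thm:nec}(b), statement (i) fails. \qed

\medskip
We close with the equations of gas dynamics. Let $\rho$, $\mathrm v$, $p$ and $\mathcal E$ denote density, velocity, pressure and total energy. We work near a constant state with positive density and pressure, which plays the role of the origin. The coefficients are cut off outside a neighbourhood of this state.

\begin{thm}
\begin{enumerate}
\item[\rm(a)] Let $\zeta_l$ be smooth functions with compactly supported derivatives. For every L\'evy process $L$ as above, the Main Theorem applies to the full Euler system of a polytropic ideal gas,
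\begin{align*}
d\rho+\partial_x(\rho\mathrm v)\,dt&=0,\\
d(\rho\mathrm v)+\partial_x(\rho\mathrm v^2+p)\,dt&=\sum_l\rho\,\zeta_l(x)\diamond dL^l,\\
d\mathcal E+\partial_x\big((\mathcal E+p)\mathrm v\big)\,dt&=\sum_l\rho\mathrm v\,\zeta_l(x)\diamond dL^l .
\end{align*}
\item[\rm(b)] Consider the isentropic system with $p=\rho^\gamma$, $\gamma\ge1$, whose momentum equation is forced by $\rho\,\beta(\rho,\mathrm v)\diamond dL$, with $\beta$ smooth and $L$ as in {\rm(A.4)}. All data sufficiently close to the constant state in $\|\cdot\|_*$ have a $BV$ entropy solution if and only if $\beta$ is constant near that state.
\end{enumerate}
\end{thm}

\begin{proof}
Both systems satisfy (A.1), and the second is genuinely nonlinear. In (a), and in (b) with constant $\beta$, the flow of each noise field at fixed $x$ is a Galilean boost $\mathrm v\mapsto\mathrm v+\text{const}$. A boost preserves the Rankine--Hugoniot relations and only shifts the speed. So (A.3) holds, by \eqref{tan}.

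Conversely, suppose that $\sigma=\beta\,\partial_{\mathrm v}$ satisfies \eqref{C} near the constant state. Its flow preserves the characteristic directions $r_\pm=\rho\,\partial_\rho\pm\sqrt{p'(\rho)}\,\partial_{\mathrm v}$. So the brackets
\[
[\sigma,r_\pm]=-\big(\rho\,\beta_\rho\pm\sqrt{p'(\rho)}\,\beta_{\mathrm v}\big)\,\partial_{\mathrm v}
\]
are parallel to $r_\pm$, and hence vanish. This gives $\beta_\rho=\beta_{\mathrm v}=0$. The Main Corollary completes the proof.
\end{proof}

In particular, neither the additive momentum noise $dW$ nor the linear multiplicative noise $\rho\mathrm v\,dW$ admits a theory of shock waves of small total variation.

\begin{thebibliography}{99}

\bibitem{AG} D. Amadori and G. Guerra. Uniqueness and continuous dependence for systems of balance laws with dissipation. \emph{Nonlinear Anal.} 49 (2002), 987--1014.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

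\bibitem{BVW} C. Bauzet, G. Vallet and P. Wittbold. The Cauchy problem for conservation laws with a multiplicative stochastic perturbation. \emph{J. Hyperbolic Differ. Equ.} 9 (2012), 661--709.

\bibitem{BV} F. Berthelin and J. Vovelle. Stochastic isentropic Euler equations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), 181--254.

\bibitem{BC} S. Bianchini and R. M. Colombo. On the stability of the standard Riemann semigroup. \emph{Proc. Amer. Math. Soc.} 130 (2002), 1961--1973.

\bibitem{BKaM} I. H. Biswas, K. H. Karlsen and A. K. Majee. Conservation laws driven by L\'evy white noise. \emph{J. Hyperbolic Differ. Equ.} 12 (2015), 581--654.

\bibitem{BKM} I. H. Biswas, U. Koley and A. K. Majee. Continuous dependence estimate for conservation laws with L\'evy noise. \emph{J. Differential Equations} 259 (2015), 4683--4706.

\bibitem{Br} A. Bressan. \emph{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}. Oxford University Press, 2000.

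\bibitem{BDL} A. Bressan and C. De Lellis. A remark on the uniqueness of solutions to hyperbolic conservation laws. \emph{Arch. Ration. Mech. Anal.} 247 (2023), no. 106.

\bibitem{BLY} A. Bressan, T.-P. Liu and T. Yang. $L^1$ stability estimates for $n\times n$ conservation laws. \emph{Arch. Ration. Mech. Anal.} 149 (1999), 1--22.

\bibitem{CDK} G.-Q. Chen, Q. Ding and K. H. Karlsen. On nonlinear stochastic balance laws. \emph{Arch. Ration. Mech. Anal.} 204 (2012), 707--743.

\bibitem{CHW} G.-Q. Chen, F. Huang and D. Wang. Global martingale entropy solutions to the stochastic isentropic Euler equations. arXiv:2512.22719.

\bibitem{DH} C. M. Dafermos and L. Hsiao. Hyperbolic systems of balance laws with inhomogeneity and dissipation. \emph{Indiana Univ. Math. J.} 31 (1982), 471--491.

\bibitem{DV} A. Debussche and J. Vovelle. Scalar conservation laws with stochastic forcing. \emph{J. Funct. Anal.} 259 (2010), 1014--1042.

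\bibitem{Do} H. Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{FN} J. Feng and D. Nualart. Stochastic scalar conservation laws. \emph{J. Funct. Anal.} 255 (2008), 313--373.

\bibitem{Gl} J. Glimm. Solutions in the large for nonlinear hyperbolic systems of equations. \emph{Comm. Pure Appl. Math.} 18 (1965), 697--715.

\bibitem{GL} J. Glimm and P. D. Lax. \emph{Decay of Solutions of Systems of Nonlinear Hyperbolic Conservation Laws}. Mem. Amer. Math. Soc. 101, 1970.

\bibitem{KTW} K. H. Karlsen, H. Tang and F.-Y. Wang. Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows. arXiv:2605.16963.

\bibitem{Kim} J. U. Kim. On the stochastic quasi-linear symmetric hyperbolic system. \emph{J. Differential Equations} 250 (2011), 1650--1684.

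\bibitem{Ku} H. Kunita. \emph{Stochastic Flows and Jump-Diffusions}. Springer, 2019.

\bibitem{KPP} T. G. Kurtz, \'E. Pardoux and P. Protter. Stratonovich stochastic differential equations driven by general semimartingales. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995), 351--377.

\bibitem{Ra} J. Rauch. BV estimates fail for most quasilinear hyperbolic systems in dimensions greater than one. \emph{Comm. Math. Phys.} 106 (1986), 481--484.

\bibitem{Sa} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Su} H. J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6 (1978), 19--41.

\end{thebibliography}
\end{document}
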